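\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\diam}{diam}

\title{Consistency and overfitting in regularized empirical risk minimization: a short proof by averaging over cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider binary classification by empirical risk minimization with a graph total variation penalty. Garc\'ia Trillos and Murray showed that, according to the strength of the penalty, the minimizers overfit, converge to the Bayes classifier, or underfit. We give a short, self-contained proof of their theorem. It uses one application of Bernstein's inequality, after which all arguments are deterministic, and it requires neither optimal matching nor any prior $\Gamma$-convergence theorem. No regularity of the label distribution or of the Bayes classifier is needed. We also remove a logarithmic factor from their result on Voronoi extensions.
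\end{abstract}
\maketitle

\section{Introduction}

In binary classification one observes independent samples $(\x_1,\y_1),\dots,(\x_n,\y_n)$ of features and labels, and tries to predict the label attached to a new feature. The best possible rule, the \emph{Bayes classifier}, depends on the unknown law of the data. A rule that follows the observed labels too closely reproduces their noise, and is said to \emph{overfit}. A rule that is too rigid misses their trend, and is said to \emph{underfit}.

Garc\'ia Trillos and Murray \cite{GTM} turned these notions into a theorem. They link features at distance of order $\veps$ and minimize the empirical risk plus $\lambda$ times the total variation on the resulting graph. As $n\to\infty$, the minimizers overfit when $\lambda\ll\veps$, approach the Bayes classifier when $\veps\ll\lambda\ll1$, and underfit when $\lambda$ stays away from zero. Their proof builds on two substantial results of Garc\'ia Trillos and Slep\v{c}ev: a bound on the $\infty$-transportation distance between a measure and its empirical measure \cite{GTSmatch}, and the $\Gamma$-convergence and compactness theorem for graph total variation \cite{GTS}. To these it adds Fenchel duality for overfitting and, for consistency, a weak compactness argument with a partition of unity and a further concentration estimate.

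We replace all of this by one operation. Cut space into cubes somewhat smaller than $\veps$, and replace a function $u$ on the data by its average $\bar u$ over each cube. The points in a cube are all adjacent to each other, so the penalty forces $u$ to be close to $\bar u$. The risk of $\bar u$ depends only on the mass that each label has in each cube, so its empirical and true risks nearly agree. These two remarks prove consistency. Overfitting follows from the triangle inequality. For underfitting, we note that grouping the edges by cubes turns the graph total variation into an integral, to which dominated convergence and Fatou's lemma apply.

Binning is not a new idea. It underlies the classical histogram rule \cite{DGL}. M\"uller and Penrose \cite{MP} used boxes smaller than $\veps$ to avoid optimal matching in the study of Cheeger cuts, and so reached the connectivity scale in dimension two. Caroccia, Chambolle and Slep\v{c}ev \cite{CCS} simplified this by transporting an auxiliary density onto the sample; see also \cite{GTMT}. The papers \cite{MP,CCS} are the closest to ours in method, though both go on to invoke $\Gamma$-convergence theorems for nonlocal functionals. Signals on a graph are compared with piecewise constant ones in \cite{PSCW}, and cube averages are used for compactness on lattices in \cite{BS}. In Lemma \ref{lem:compact} we borrow two standard devices from the theory of nonlocal energies: mollifying at the interaction scale \cite{AB}, and treating one direction at a time \cite{Gob}. Our contribution is to arrange these ideas so that a single family of cubes handles the labels, the topology and the penalty at once.

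\subsection{Set-up}
Let $D\subset\R^d$ be open, bounded and connected, with Lipschitz boundary. The pairs $(\x_i,\y_i)$ are i.i.d.\ with law $\bnu$ on $D\times\{0,1\}$. The law $\nu$ of the features has a density $\rho$, continuous on $D$, with $0<m\le\rho\le M$ there. We set $\rho=0$ outside $D$. Let $\mu(x):=\Prob(\y_1=1\mid\x_1=x)$, which is only assumed measurable, and let $p:=\Prob(\y_1=1)$.

The \emph{risk} of $u\in L^1(\nu)$ is $R(u):=\int|u(x)-y|\,d\bnu(x,y)$. It is $1$-Lipschitz on $L^1(\nu)$, and it does not increase when $u$ is truncated to $[0,1]$. For $[0,1]$-valued $u$ we have $R(u)=p+\int(1-2\mu)u\,d\nu$, and hence
\begin{equation}\label{excess}
R(u)-R(u_B)=\int_D|2\mu-1|\,|u-u_B|\,d\nu,\qquad u_B:=\mathbf 1_{\{\mu\ge1/2\}}.
\end{equation}
Thus the Bayes classifier $u_B$ minimizes $R$. Likewise, if $p\ne1/2$, the only minimizer of $R$ among constants is the more likely label, $u^\infty:=\mathbf 1_{\{p>1/2\}}$.

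As in \cite{GTM}, the kernel $\eta:[0,\infty)\to[0,\infty)$ satisfies
\begin{equation}\label{kernel}
\eta\text{ is non-increasing},\qquad \int_0^\infty\eta(r)r^d\,dr<\infty,\qquad \eta\ge1\text{ on }[0,2].
\end{equation}
We write $\eta(z)$ for $\eta(|z|)$ and put $\sigma_\eta:=\int_{\R^d}\eta(z)|z_1|\,dz$. Let $\bnu_n$ and $\nu_n$ be the empirical measures of the first $n$ pairs and of the first $n$ features, and let $l_n(\x_i):=\y_i$. Given positive sequences $\veps_n$ and $\lambda_n$, define for $u\in L^1(\nu_n)$
\begin{gather*}
R_n(u):=\|u-l_n\|_{L^1(\nu_n)},\qquad
GTV_n(u):=\frac1{\veps_n^{d+1}}\iint\eta\Big(\frac{b-a}{\veps_n}\Big)|u(b)-u(a)|\,d\nu_n(a)\,d\nu_n(b),\\
R_{n,\lambda_n}(u):=\lambda_nGTV_n(u)+R_n(u).
\end{gather*}
The continuum counterpart is $R_\lambda(u):=\lambda\sigma_\eta TV(u)+R(u)$, where
\[
TV(u):=\sup\Big\{\int_Du\divergence\phi\,dx\;:\;\phi\in C^1_c(D;\R^d),\ |\phi|\le\rho^2\Big\}.
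\]
Functions $u\in L^1(\nu_n)$ and $w\in L^1(\nu)$ are compared in the $TL^1$ distance of \cite{GTS},
\[
d_{TL^1}(u,w):=\inf_\pi\int\big(|x-x'|+|u(x)-w(x')|\big)\,d\pi(x,x'),
\]
where $\pi$ ranges over the couplings of $\nu_n$ and $\nu$. Finally, $a_n\ll b_n$ means $a_n/b_n\to0$.

\subsection{Main results}

\begin{theorem}\label{main}
Assume that $(\log n/n)^{1/d}\ll\veps_n\ll1$. With probability one, the following hold for every choice of minimizers $u_n^*$ of $R_{n,\lambda_n}$.
\begin{enumerate}
\item If $\lambda_n\ll\veps_n$, then $u_n^*=l_n$ and $R_n(u_n^*)=0$ for all large $n$. Unless $\mu\in\{0,1\}$ a.e., no subsequence of $u_n^*$ converges in $TL^1$ to a function in $L^1(\nu)$.
\item If $\veps_n\ll\lambda_n\ll1$, then $R_n(u_n^*)\to R(u_B)$. If $\mu\ne1/2$ a.e., then also $u_n^*\to u_B$ in $TL^1$.
\item If $\lambda_n\to\lambda\in(0,\infty)$, then $R_{n,\lambda_n}(u_n^*)\to\min_{L^1(\nu)}R_\lambda$, and every subsequence of $u_n^*$ has a further subsequence converging in $TL^1$ to a minimizer of $R_\lambda$.
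\item If $\lambda_n\to\infty$, then $R_n(u_n^*)\to\min_{c\in\R}R(c)$. If $p\neq1/2$, then also $u_n^*\to u^\infty$ in $TL^1$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{GTM} with fewer hypotheses. That paper assumes throughout that $\mu\ne1/2$ a.e., that $\mu$ is a.e.\ continuous, that $TV(u_B)<\infty$, and, when $d=2$, that $\veps_n\gg(\log n)^{3/4}n^{-1/2}$. The better scale in the plane is the one found in \cite{MP,CCS}.

\begin{remark}
Two details of the statement in the arXiv version of \cite{GTM} need correcting, and Theorem \ref{main} includes the corrections.

First, part (1) is stated there without the exception for noiseless labels. The exception is necessary: if $\mu\in\{0,1\}$ a.e., then $l_n\to u_B$ in $TL^1$ (see Subsection \ref{sec:over}).

Second, $u^\infty$ is defined there as the median of $u_B$, and is asserted to be the unique minimizer of $R$ among constants. The proof uses only the latter property, but the two can differ. Take $\nu$ uniform on $(0,1)^d$, with $\mu=0.6$ on $\{x_1<0.6\}$ and $\mu=0$ elsewhere. The median of $u_B$ is $1$, whereas $R(0)=0.36<0.64=R(1)$. Whenever the assertion in \cite{GTM} holds, its $u^\infty$ agrees with ours.
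\end{remark}

To classify a new point $x\in D$ one uses the \emph{Voronoi extension} $u^V(x):=u(\x_i)$, where $\x_i$ is a data point nearest to $x$.

\begin{theorem}\label{voronoi}
With probability one, whenever $u_n\in L^1(\nu_n)$ and $u\in L^1(\nu)$ are $[0,1]$-valued and $u_n\to u$ in $TL^1$, we have $u_n^V\to u$ in $L^1(\nu)$. In particular, in regime (2) of Theorem \ref{main}, if $\mu\ne1/2$ a.e., then $(u_n^*)^V\to u_B$ in $L^1(\nu)$.
\end{theorem}

The last assertion is \cite[Theorem 1.4]{GTM}, where $\lambda_n/\veps_n$ is required to outgrow a power of $\log n$. For a related law of large numbers, on the Voronoi approximation of a fixed set, see \cite{Pen}.

\subsection{Discussion}
The proof of Theorem \ref{main} takes from the literature only Bernstein's inequality and the textbook facts listed in Subsection \ref{sec:facts}. Lemmas \ref{lem:smooth} and \ref{lem:compact} are not new as statements: they are essentially the part of the theorem of \cite{GTS} that is needed here, and we prove them in full. They are short because minimizers lie between $0$ and $1$, so that compactness has to be checked only in the interior of $D$. The consistency statement (2) needs no compactness and no $BV$ theory. We do not address rates of convergence, or the critical regime in which $\lambda_n$ and $\veps_n$ are comparable.

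\subsection{Outline}
Section \ref{sec:prelim} introduces the cubes and proves four lemmas. Theorem \ref{main} is deduced in Section \ref{sec:main}. Section \ref{sec:vor} proves Theorem \ref{voronoi} and does not use the lemmas.

\section{Preliminaries}\label{sec:prelim}

\subsection{The spaces $TL^1$ and $BV$}\label{sec:facts}
Identify $f\in L^1(\theta)$ with its \emph{graph measure}, the image of $\theta$ under $x\mapsto(x,f(x))$. Couplings of two graph measures correspond exactly to couplings of their first marginals. So $d_{TL^1}$ is the earth mover's distance $d_1$ between graph measures, for the cost $|x-x'|+|y-y'|$. In particular it obeys the triangle inequality, and on $L^1(\nu)$ it is at most the $L^1(\nu)$ distance.

For underfitting we use three standard facts from \cite{AFP}.
\begin{itemize}
\item[\textbf{(B1)}] A sequence bounded in $W^{1,1}(\Omega)$ for every open $\Omega\Subset D$ has a subsequence converging in $L^1_{loc}(D)$ to a function in $BV_{loc}(D)$ (Theorem 3.23).
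\item[\textbf{(B2)}] For a scalar or vector Radon measure $\theta$ on $D$, the integral $\int\rho^2\,d|\theta|$ is the supremum of $\int\psi\cdot d\theta$ over $\psi\in C_c^1$ with $|\psi|\le\rho^2$ (Proposition 1.47 and mollification). In particular, $TV(u)=\int_D\rho^2\,d|Du|$ for $u\in BV_{loc}(D)$. If $Du=0$, then $u$ is constant (Proposition 3.2).
\item[\textbf{(B3)}] If $u\in L^1(\nu)$ and $TV(u)<\infty$, there are $v_k\in C_c^1(\R^d)$ with $v_k\to u$ in $L^1(\nu)$ and $TV(v_k)\to TV(u)$ (extend $u$ by Proposition 3.21, mollify, and apply Proposition 3.15).
\end{itemize}

\subsection{Averaging over cubes}
Choose $\delta_n\in(0,1/2]$ tending to zero so slowly that
\begin{equation}\label{delta}
n(\delta_n\veps_n)^d\gg\log n\qquad\text{and, in regimes (2)--(4),}\qquad \veps_n/\lambda_n\ll\delta_n^d.
\end{equation}
Tile $\R^d$ by half-open cubes of diameter $\delta_n\veps_n$. Let $\tau_n$ be their volume, $Q(x)$ the cube containing $x$, and $\Q_n$ the family of cubes that meet $D$. Then $\#\Q_n\le C/\tau_n$, where $C$ always denotes a constant independent of $n$. A \emph{cell} is a set $S=Q\times\{y\}$ with $Q\in\Q_n$ and $y\in\{0,1\}$.

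\begin{lemma}\label{lem:count}
With probability one, $\gamma_n:=\tau_n^{-1}\max_S|\bnu_n(S)-\bnu(S)|\to0$.
\end{lemma}

\begin{proof}
The variable $n\bnu_n(S)$ is binomial, with success probability at most $M\tau_n$. For $t>0$, Bernstein's inequality \cite[Chapter 2]{BLM} and a union bound give
\[
\Prob(\gamma_n>t)\le\frac{C}{\tau_n}\exp\Big(-\frac{n\tau_nt^2}{2M+t}\Big).
\]
This is summable because $n\tau_n\gg\log n$, and the Borel--Cantelli lemma applies.
\end{proof}

Until the end of Section \ref{sec:main} we fix a realization in which $\gamma_n\to0$ and the $\x_i$ are distinct, and we take $n$ large. Lemma \ref{lem:count} has two consequences.

First, the histogram $\rho_n(x):=\nu_n(Q(x))/\tau_n$ is within $2\gamma_n$ of the mean of $\rho$ over $Q(x)$. Hence
\begin{equation}\label{hist}
\rho_n\le2M,\qquad\rho_n\to\rho\ \text{ locally uniformly in }\R^d\setminus\partial D.
\end{equation}

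Second, $\bnu_n$ and $\bnu$ have a coupling $\pi_n$ that rarely changes cell. On each $S\times S$ put the mass $\min\{\bnu_n(S),\bnu(S)\}$, distributed as the product of the normalized restrictions of $\bnu_n$ and $\bnu$ to $S$. Couple the remainders arbitrarily. Their mass is $\frac12\sum_S|\bnu_n(S)-\bnu(S)|\le C\gamma_n$, so
\begin{equation}\label{omega}
\omega_n:=\int\big(|x-x'|+|y-y'|\big)\,d\pi_n(x,y,x',y')\le\veps_n+C\gamma_n\to0.
\end{equation}
Using $\pi_n$ in the definitions of the distance and of the two risks, we get, for all $u\in L^1(\nu_n)$ and $w\in L^1(\nu)$,
\begin{equation}\label{couple}
\max\big\{d_{TL^1}(u,w),\ |R_n(u)-R(w)|\big\}\le\omega_n+\int|u(x)-w(x')|\,d\pi_n.
\end{equation}

For $u\in L^1(\nu_n)$ and $x\in\R^d$, let $\bar u(x)$ be the average of $u$ over the data points in $Q(x)$, or $0$ if there are none. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:avg}
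Let $u_n\in L^1(\nu_n)$ be $[0,1]$-valued, with $\veps_n\delta_n^{-d}\,GTV_n(u_n)\to0$. Regard $\bar u_n$ as an element of $L^1(\nu)$. Then
\[
d_{TL^1}(u_n,\bar u_n)\to0\qquad\text{and}\qquad R_n(u_n)-R(\bar u_n)\to0.
\]
\end{lemma}

\begin{proof}
Let $e_Q:=\int_Q|u_n-\bar u_n|\,d\nu_n$. Since $e_Q\le\nu_n(Q)$, the triangle inequality gives
\[
e_Q^2\le\nu_n(Q)\,e_Q\le\iint_{Q\times Q}|u_n(b)-u_n(a)|\,d\nu_n(a)\,d\nu_n(b).
\]
For $a,b$ in the same cube we have $\eta((b-a)/\veps_n)\ge1$. By the Cauchy--Schwarz inequality,
\[
\|u_n-\bar u_n\|_{L^1(\nu_n)}^2\le\#\Q_n\sum_Qe_Q^2\le\#\Q_n\,\veps_n^{d+1}GTV_n(u_n)\le C\veps_n\delta_n^{-d}\,GTV_n(u_n)\to0.
\]
Now use \eqref{couple} with $u=u_n$ and $w=\bar u_n$. We have $\bar u_n(x)=\bar u_n(x')$ outside a set of $\pi_n$-measure $C\gamma_n$, so the integral there is at most $\|u_n-\bar u_n\|_{L^1(\nu_n)}+C\gamma_n$.
\end{proof}

\subsection{The graph total variation as an integral}
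For $x,z\in\R^d$, let $A_n[u](x,z)$ be the average of
\[
\eta\Big(\frac{b-a}{\veps_n}\Big)\frac{|u(b)-u(a)|}{\veps_n}
\]
over all pairs of data points $a\in Q(x)$ and $b\in Q(x+\veps_nz)$, or $0$ if there is no such pair. Split the double integral defining $GTV_n$ over pairs of cubes, and use $\nu_n(Q)=\int_Q\rho_n\,dx$. This gives the identity
\begin{equation}\label{identity}
GTV_n(u)=\iint_{\R^d\times\R^d}A_n[u](x,z)\,\rho_n(x)\,\rho_n(x+\veps_nz)\,dx\,dz.
\end{equation}
Every pair in the average satisfies
\begin{equation}\label{pairs}
|a-x|\le\veps_n,\qquad\Big|\frac{b-a}{\veps_n}-z\Big|\le2\delta_n\le1.
\end{equation}
Put $\hat\eta(z):=\eta(\max\{|z|-1,0\})$. By \eqref{kernel}, the function $(1+|z|)\hat\eta(z)$ is integrable on $\R^d$. Being monotone, $\eta$ is continuous at $|z|$ for a.e.\ $z$. By rotation invariance, $\int\eta(z)|z\cdot\xi|\,dz=\sigma_\eta|\xi|$ for every $\xi\in\R^d$.

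\begin{lemma}\label{lem:smooth}
If $v\in C^1_c(\R^d)$, then $R_n(v)\to R(v)$ and $GTV_n(v)\to\sigma_\eta TV(v)<\infty$.
\end{lemma}

\begin{proof}
Let $L:=\|\nabla v\|_\infty$. By \eqref{couple}, $|R_n(v)-R(v)|\le(1+L)\omega_n\to0$.

By \eqref{hist} and \eqref{pairs}, the integrand in \eqref{identity} is at most $4M^2L(1+|z|)\hat\eta(z)$, and it vanishes for $x$ outside a fixed bounded set. For $x\notin\partial D$ and a.e.\ $z$ it tends to $\eta(z)|z\cdot\nabla v(x)|\rho(x)^2$. Since $\partial D$ is a null set, dominated convergence gives $GTV_n(v)\to\sigma_\eta\int_D|\nabla v|\rho^2\,dx$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $u_n\in L^1(\nu_n)$ be $[0,1]$-valued, with $GTV_n(u_n)$ bounded. Every subsequence has a further subsequence along which $\bar u_n$ converges in $L^1(\nu)$ to some $u\in BV_{loc}(D)$, and
\[
\sigma_\eta TV(u)\le\liminf GTV_n(u_n).
\]
\end{lemma}

\begin{proof}
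Set
\[
f_n(x,z):=\frac{\bar u_n(x+\veps_nz)-\bar u_n(x)}{\veps_n},\qquad
I_n(z):=\int|f_n(x,z)|\,\rho_n(x)\,\rho_n(x+\veps_nz)\,dx.
\]
An average of absolute values is at least the absolute value of the average. So \eqref{identity} and \eqref{pairs} yield
\begin{equation}\label{lower}
GTV_n(u_n)\ge\int\eta(|z|+2\delta_n)\,I_n(z)\,dz.
\end{equation}

\emph{Compactness.} Let $\Omega\Subset D$. By \eqref{kernel}, \eqref{hist} and \eqref{lower}, we have $\int_{|z|\le1}\int_\Omega|f_n|\,dx\,dz\le C$ for large $n$. Take a smooth probability density $\chi$ supported in the unit ball, and put $w_n(x):=\int\chi(z)\bar u_n(x+\veps_nz)\,dz$. Since $\int\chi=1$ and $\int\nabla\chi=0$,
\[
w_n-\bar u_n=\veps_n\int\chi(z)f_n(\cdot,z)\,dz,\qquad\nabla w_n=-\int\nabla\chi(z)f_n(\cdot,z)\,dz.
\]
Thus $w_n-\bar u_n\to0$ in $L^1(\Omega)$, and $w_n$ is bounded in $W^{1,1}(\Omega)$. By (B1), along a further subsequence, $\bar u_n\to u\in BV_{loc}(D)$ in $L^1_{loc}(D)$. As $0\le\bar u_n\le1$, the convergence holds in $L^1(\nu)$.

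\emph{Lower bound.} Fix $z$, and let $\psi\in C_c^1(D)$ satisfy $|\psi|\le\rho^2$. By \eqref{hist}, $\rho_n(x)\rho_n(x+\veps_nz)/\rho(x)^2\to1$ uniformly on the support of $\psi$. Therefore, along the subsequence,
\[
\liminf I_n(z)\ge\lim\int\psi(x)f_n(x,z)\,dx
=\lim\int\bar u_n(x)\frac{\psi(x-\veps_nz)-\psi(x)}{\veps_n}\,dx=-\int u\,z\cdot\nabla\psi\,dx.
\]
Write $Du=\xi\,|Du|$ with $|\xi|=1$. Taking the supremum over $\psi$, we get $\liminf I_n(z)\ge\int_D|z\cdot\xi|\,\rho^2\,d|Du|$ from (B2). Fatou's lemma in \eqref{lower}, followed by Tonelli's theorem, gives
\[
\liminf GTV_n(u_n)\ge\int_D\Big(\int\eta(z)|z\cdot\xi|\,dz\Big)\rho^2\,d|Du|=\sigma_\eta TV(u).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Minimizers exist, since $R_{n,\lambda_n}$ is continuous and coercive on a finite-dimensional space. They are $[0,1]$-valued: otherwise truncation would lower $R_n$ without raising $GTV_n$. Comparison with the zero function gives $GTV_n(u_n^*)\le1/\lambda_n$. By \eqref{delta}, Lemma \ref{lem:avg} therefore applies in regimes (2)--(4), and there
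\begin{equation}\label{transfer}
d_{TL^1}(u_n^*,\bar u_n^*)\to0,\qquad R_n(u_n^*)-R(\bar u_n^*)\to0.
\end{equation}

\subsection{Overfitting regime: $\lambda_n\ll\veps_n$}\label{sec:over}
If $b\in Q(a+\veps_nz)$, then $\eta((b-a)/\veps_n)\le\hat\eta(z)$. So for every $a$,
\[
\frac1{\veps_n^d}\int\eta\Big(\frac{b-a}{\veps_n}\Big)d\nu_n(b)\le\int\hat\eta(z)\,\rho_n(a+\veps_nz)\,dz\le2M\int\hat\eta(z)\,dz=:\kappa.
\]
Using $|w(b)-w(a)|\le|w(a)|+|w(b)|$, we get $GTV_n(w)\le2\kappa\veps_n^{-1}\|w\|_{L^1(\nu_n)}$ for every $w$. Since $GTV_n$ is a seminorm, every $u\in L^1(\nu_n)$ satisfies
\[
R_{n,\lambda_n}(u)-R_{n,\lambda_n}(l_n)\ge R_n(u)-\lambda_nGTV_n(u-l_n)\ge\Big(1-\frac{2\kappa\lambda_n}{\veps_n}\Big)\|u-l_n\|_{L^1(\nu_n)}.
\]
For large $n$ the bracket is positive, so $u_n^*=l_n$.

The graph measure of $l_n$ is $\bnu_n$, and $d_1(\bnu_n,\bnu)\le\omega_n\to0$ by \eqref{omega}. Hence a subsequence of $l_n$ converges in $TL^1$ to $u\in L^1(\nu)$ if and only if $\bnu$ is the graph measure of $u$. This happens exactly when $\mu\in\{0,1\}$ and $u=\mu$ a.e. Part (1) follows.

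\subsection{Underfitting regime: $\lambda_n\to\lambda\in(0,\infty]$}
Here $GTV_n(u_n^*)$ is bounded. By Lemma \ref{lem:compact} and \eqref{transfer}, every subsequence has a further one along which, for some $u$,
\begin{equation}\label{limit}
u_n^*\to u\text{ in }TL^1,\qquad R_n(u_n^*)\to R(u),\qquad\sigma_\eta TV(u)\le\liminf GTV_n(u_n^*).
\end{equation}
We take limits along such a subsequence.

\textbf{Case 1: $\lambda<\infty$.} For $v\in C_c^1(\R^d)$, \eqref{limit}, minimality and Lemma \ref{lem:smooth} give
\[
R_\lambda(u)\le\liminf R_{n,\lambda_n}(u_n^*)\le\limsup R_{n,\lambda_n}(u_n^*)\le\lim R_{n,\lambda_n}(v)=R_\lambda(v).
\]
By (B3), the infimum of the right side over $v$ is $\inf_{L^1(\nu)}R_\lambda$. So $u$ minimizes $R_\lambda$, and $R_{n,\lambda_n}(u_n^*)\to\min R_\lambda$. Since the first subsequence was arbitrary, this proves part (3).

\textbf{Case 2: $\lambda=\infty$.} Now $GTV_n(u_n^*)\to0$, so $u$ is constant by \eqref{limit} and (B2). For every constant $c$ we have $R_n(u_n^*)\le R_{n,\lambda_n}(c)=R_n(c)$, and $R_n(c)\to R(c)$ by \eqref{couple}. Hence $R(u)=\min_cR(c)$, which forces $u=u^\infty$ when $p\ne1/2$. Again the first subsequence was arbitrary, and part (4) follows.

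\subsection{Consistency regime: $\veps_n\ll\lambda_n\ll1$}
For $v\in C_c^1(\R^d)$, minimality and Lemma \ref{lem:smooth} give
\[
R_n(u_n^*)\le\lambda_nGTV_n(v)+R_n(v)\to R(v).
\]
Such $v$ are dense in $L^1(\nu)$, so $\limsup R_n(u_n^*)\le R(u_B)$. On the other hand $R(\bar u_n^*)\ge R(u_B)$. By \eqref{transfer}, both $R_n(u_n^*)$ and $R(\bar u_n^*)$ tend to $R(u_B)$.

For every $t>0$, \eqref{excess} implies
\[
\|\bar u_n^*-u_B\|_{L^1(\nu)}\le\nu\big(\{|2\mu-1|<t\}\big)+\frac{R(\bar u_n^*)-R(u_B)}{t}.
\]
If $\mu\neq1/2$ a.e., let $n\to\infty$ and then $t\to0$ to get $\bar u_n^*\to u_B$ in $L^1(\nu)$. By \eqref{transfer}, $u_n^*\to u_B$ in $TL^1$. This proves part (2) and completes the proof of Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{voronoi}}\label{sec:vor}

Fix an integer $K\ge1$. Let $r_n:=(K/n)^{1/d}$, let $\alpha$ be the volume of the unit ball, and let $U_n:=D\setminus\bigcup_{i\le n}B(\x_i,r_n)$. Since $D$ is open, Fatou's lemma gives
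\[
\limsup\mathbb E\,\nu(U_n)=\limsup\int_D\big(1-\nu(B(x,r_n))\big)^n\,d\nu(x)\le e^{-m\alpha K}.
\]
Moving one data point changes $\nu(U_n)$ by at most $M\alpha K/n$. By the bounded differences inequality \cite[Theorem 6.2]{BLM}, $\nu(U_n)$ exceeds its mean by $t>0$ with probability at most $\exp(-2nt^2/(M\alpha K)^2)$. So with probability one, $\limsup\nu(U_n)\le e^{-m\alpha K}$ for every $K$. Fix such a realization.

Let $u_n\to u$ in $TL^1$ as in the statement, and let $v:\R^d\to[0,1]$ be $L$-Lipschitz. A point of $D\setminus U_n$ lies within $r_n$ of its nearest data point, and each ball $B(\x_i,r_n)$ has $\nu$-measure at most $M\alpha K/n$. Therefore
\[
\|u_n^V-v\|_{L^1(\nu)}\le\nu(U_n)+Lr_n+M\alpha K\,\|u_n-v\|_{L^1(\nu_n)}.
\]
Integrating $|u_n(x)-v(x)|\le|u_n(x)-u(x')|+|u(x')-v(x')|+L|x-x'|$ against couplings of $\nu_n$ and $\nu$ gives
\[
\|u_n-v\|_{L^1(\nu_n)}\le(1+L)\,d_{TL^1}(u_n,u)+\|u-v\|_{L^1(\nu)}.
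\]
Consequently
\[
\limsup\|u_n^V-u\|_{L^1(\nu)}\le e^{-m\alpha K}+(1+M\alpha K)\|u-v\|_{L^1(\nu)}.
\]
Let $v\to u$ in $L^1(\nu)$, and then $K\to\infty$. This proves the first assertion. The second follows from Theorem \ref{main}, since $u_n^*$ is $[0,1]$-valued.\qed

\end{document}
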